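\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}

\title{Is there a right direction?\\ {\Large Lower bounds for searching phylogenetic network space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Phylogenetic networks are usually inferred by moving through network space, guided by a score such as the likelihood. The tiers of this space are connected and have linear diameter, which suggests that such a search can work. We show that in the worst case it cannot, even with unlimited data generated by a network under the simplest substitution model. We construct a set of networks with $n$ leaves, $k$ reticulations and two constant edge lengths, among which $O(\log n)$ sites identify the true one. Nevertheless, a search with any moves and any additive scores, evaluated up to an exponentially small error, needs $2^{\Omega(\min(n,k))}$ steps to come near the true network or to reach a comparable likelihood. We then show that, if learning parity with noise is hard, no polynomial-time algorithm can tell which of two given networks generated a collection of gene trees, although a single site contains the answer. Both results extend to the multispecies coalescent with little incomplete lineage sorting, and both have versions for orchard networks. For trees, the corresponding problems take polynomial time.
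\end{abstract}

\section{Introduction}
Hybridization and gene transfer make the history of many groups of species a network rather than a tree. Most methods that estimate such a network from genetic data work in the same way. They hold a candidate, change it slightly by a rearrangement move, and use a score to decide whether to keep the change \citep[e.g.,][]{jin,yu,snaq,mh}.

This practice has led to a detailed study of the moves. The networks with $n$ leaves and $k$ reticulations form a tier, and tiers are connected by rSPR moves \citep{gambette}, by tail moves apart from one small exception \citep{tail}, and by head moves if $k>0$ \citep{head}. The last of these papers shows that head moves give diameter $O(n+k)$ with only $O(kn+k^2)$ neighbours per network, and proposes them for local search. It also points out what such results leave open. A short path to the true network is useful only if the score shows where the path is, and the paper asks how irregular the optimization landscapes on network space can be.

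For trees, much is known about this question. Maximum likelihood is NP-hard on arbitrary input \citep{roch}, and Markov chains can mix slowly on data that no single tree explains \citep{mv}. Data that do come from a tree are much easier. On perfect data, parsimony has a single local optimum under SPR moves \citep{urheim}. If the edge lengths lie in a fixed interval, the unrooted tree can be computed in polynomial time from pairwise correlations known to inverse polynomial accuracy \citep{essw}. The whole model can be learned in polynomial time if it has two states \citep{cgg} or nonsingular transition matrices \citep{mr}.

For networks, one obstacle is well understood: different networks can generate the same data \citep{pardi}. Searches have also been seen to get trapped on particular examples \citep{molloy}. To our knowledge, it has been open whether an efficient method exists when the data come from a network and do contain the answer. We show that none does, in two senses.

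The first result (Theorem~\ref{thm:search}) is unconditional. Every large tier contains a set of networks that are told apart by logarithmically many sites, but on which score-guided search needs $2^{\Omega(\min(n,k))}$ steps. Until then, every network visited is $\Omega(\min(n,k))$ moves from the true one, and its log-likelihood is worse by $\Omega(\min(n,k))$ bits \emph{per site}. The search may use any moves, leave the tier, change its score at each step, and see infinitely many exact gene trees. The second result (Theorem~\ref{thm:lpn}) covers all polynomial-time algorithms, under the standard assumption that learning parity with noise is hard.

Our construction adapts the parity gadget of \citet{cfi}. Parity has been used before to build pairs of exponentially large networks with the same proper subnetworks \citep{huber,eij}. The closest hardness results we know are for trees with singular transition matrices \citep{mr} and for Markov random fields with hidden nodes \citep{bmv}. There, the interactions are designed to compute. In our setting a node can only copy a parent or draw a random state, so the hardness has to come from the topology.

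We begin by showing that a network can hide a system of noisy parity equations (Section~\ref{sec:construction}). From this we derive the bound for searches in Section~\ref{sec:search}, and the bound for general algorithms in Section~\ref{sec:lpn}. Section~\ref{sec:extensions} treats incomplete lineage sorting and orchard networks. All results concern the worst case, and we discuss their limits in Section~\ref{sec:discussion}.

\section{Preliminaries}
We write $[r]=\{1,\dots,r\}$, and $|v|$ for the number of ones in a vector $v$ over $\F$. Logarithms have base~2.

\subsection{Phylogenetic networks}
\begin{definition}
A \emph{network} on a set $X$ is a directed acyclic graph without parallel edges. It has one \emph{root}, of indegree 0 and outdegree 1, and its \emph{leaves}, of indegree 1 and outdegree 0, are the elements of $X$. Every other node is a \emph{split node}, with one parent and two children, or a \emph{reticulation}, with two parents and one child. \emph{Tier $k$} consists of the networks with $k$ reticulations.

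A network is \emph{weighted} if each edge has a positive length and each reticulation has a probability distribution on its incoming edges, the \emph{inheritance probabilities}.
\end{definition}

Isomorphisms fix every leaf, and isomorphisms of weighted networks also preserve the weights.

\subsection{Rearrangement moves}
A head move detaches the head of an edge that enters a reticulation and reattaches it to another edge. A tail move does the same with the tail of an edge that leaves a split node. A vertical move subdivides two edges and joins the new nodes, or undoes this. By a \emph{move} we mean any of the three; this includes rSPR and rNNI moves.

\begin{definition}
For networks $N,N'$ on $X$, let $\Delta(N,N')$ be the least number of edges that belong to exactly one of them, over all ways of naming the non-leaf nodes of each.
\end{definition}

The function $\Delta$ satisfies the triangle inequality. A head or tail move replaces at most three edges by three others, and a vertical move exchanges two edges for five. This gives the following.

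\begin{observation}\label{obs:moves}
Turning $N$ into $N'$ takes at least $\Delta(N,N')/7$ moves.
\end{observation}

\subsection{Gene trees and sites}
We use the displayed tree model \citep{jin}. Each reticulation of a weighted network independently \emph{selects} an incoming edge, according to its inheritance probabilities. Each leaf then has a unique path to the root, its \emph{lineage}. The \emph{gene tree} is the union of the lineages, with nodes of indegree and outdegree 1 suppressed and lengths added. Only its leaves are named.

Next, the root receives a uniform state in $\{-1,1\}$. An edge of length $t$ is \emph{refreshed} with probability $1-e^{-t}$, independently of everything else. A refreshed edge passes a new uniform state downwards, and any other edge passes on the state of its tail. Each node takes the state passed by its (selected) incoming edge. The vector of states of the leaves is a \emph{site}.

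This is the Cavender--Farris--Neyman model on the gene tree. With four states it becomes the Jukes--Cantor model. Merging these states in pairs gives back the two-state model, so our results hold for Jukes--Cantor as well.

An \emph{observation} is a gene tree together with a site generated on it. Our lower bounds allow algorithms to see whole observations, and hence any sequences evolved on the gene trees. Our positive statements use only the sites.

If the true network has site distribution $P$ and a candidate has site distribution $P'$, then the \emph{likelihood gap} of the candidate is
\[\KL(P\,\|\,P')=\sum_x P(x)\log\frac{P(x)}{P'(x)}.\]
This is the amount by which its expected log-likelihood per site falls short of the optimum.

\subsection{Searching network space}
Suppose the data consist of $s$ independent observations from the true network. A \emph{score} is a function $\phi$ from observations to $[-1,1]$, and its \emph{value} $\bar\phi$ is its average over the data. We allow $s=\infty$, in which case $\bar\phi$ is the expectation of $\phi$.

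\begin{definition}\label{def:search}
A \emph{search} with \emph{sensitivity} $\kappa$ is a randomized procedure with unlimited computing power. In each step it \emph{visits} a weighted network on $X$ of its choice. It also chooses a score $\phi$ and probability distributions $(A_x)_{x\in[-1,1]}$ such that $A_x$ and $A_{x'}$ have total variation distance at most $\kappa|x-x'|$, and it receives a sample from $A_{\bar\phi}$. It has no other access to the data.
\end{definition}

For example, evaluating a score with a uniform error in $[-\theta,\theta]$ has sensitivity $1/(2\theta)$. So the definition covers hill climbing at that precision, and all statistical query algorithms with tolerance $\theta$ \citep{kearns,feldman}. Accepting a proposal with probability $\min(1,ae^{\kappa\bar\phi})$ has sensitivity $\kappa$ for any $a>0$, so it also covers the Metropolis--Hastings rule and simulated annealing with exact scores.

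The parsimony score of a site is at most $n=|X|$. Its log-likelihood is $O(n)$ in absolute value if the pendant edges of the candidate have length at least a constant, because each of them may be refreshed to the required state. Rescaling these scores to $[-1,1]$ therefore costs a factor $O(n)$ in $\kappa$.

\section{Hiding parities in a network}\label{sec:construction}
In this section we turn a system of equations over $\F$ into a network. We show that the gene trees reveal at most a noisy copy of the right-hand side, and that the sites reveal at least such a copy. In both cases the copy is masked by an unknown assignment of the variables. All inheritance probabilities are $1/2$.

\subsection{The gadget}
\begin{definition}
For $\beta\in\F$, let $V_\beta=\{\tau\in\F^3:\tau_1+\tau_2+\tau_3=\beta\}$. The \emph{gadget} $\Gamma(\beta)$ has six \emph{ports} $p_{i,t}$, with \emph{direction} $i\in[3]$ and $t\in\F$, and the following further nodes.
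\begin{itemize}
\item For each $\tau\in V_\beta$: a reticulation $q_\tau$ with parents $p_{1,\tau_1}$ and $p_{2,\tau_2}$, a reticulation $v_\tau$ with parents $q_\tau$ and $p_{3,\tau_3}$, a child $v'_\tau$ of $v_\tau$, and a child $v''_\tau$ of $v'_\tau$.
\item For each $l\in[3]$ and $t\in\F$: a reticulation $w_{l,t}$. Its parents are the two nodes $v'_\tau$ with $\tau_1=t$ if $l=1$, and the two nodes $v''_\tau$ with $\tau_1=t$ otherwise.
\item For each $l\in[3]$: a reticulation with parents $w_{l,0}$ and $w_{l,1}$, whose child is a leaf $x_l$.
\end{itemize}
All edges have the same length.
\end{definition}

The gadget has 17 reticulations, and each port has two children. Each leaf independently picks a uniform node $v_\tau$. From there its lineage continues to $p_{i,\tau_i}$, where the direction $i$ is 1, 2 or 3 with probability $1/4$, $1/4$ and $1/2$.

The \emph{trace} of the gadget is the forest formed by the three lineages up to the ports. As in a gene tree, nodes of indegree and outdegree 1 are suppressed, and only leaves and ports keep their names. A trace is \emph{spread} if it reaches all three directions. A spread trace consists of three disjoint paths. It is determined by the bijection $\pi$ from leaves to directions and the vector $t\in\F^3$ such that the ports $p_{i,t_i}$ are reached.

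\begin{lemma}\label{lem:gadget}
The gadget has the following properties.
\begin{enumerate}
\item For each $z\in\F^3$, some isomorphism from $\Gamma(\beta)$ to $\Gamma(\beta+z_1+z_2+z_3)$ sends every $p_{i,t}$ to $p_{i,t+z_i}$.
\item The trace distributions of $\Gamma(0)$ and $\Gamma(1)$ agree on the traces that are not spread.
\item In $\Gamma(\beta)$, the spread trace $(\pi,t)$ has probability $4/2048$ if $t\in V_\beta$, and $2/2048$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, replace each index $\tau$ by $\tau+z$ and send $w_{l,t}$ to $w_{l,t+z_1}$. For the second, group the traces by the first direction $i$ that they miss. The isomorphism for the $i$th unit vector turns $\Gamma(0)$ into $\Gamma(1)$ and preserves every trace in that group.

For the third part, we may assume $t=000$ by the first. The lineage with direction $i$ must pass through a node $v_\tau$ with $\tau_i=0$, and the three nodes must be distinct. Each such choice contributes $4^{-3}\cdot\frac1{32}=\frac1{2048}$. For $\beta=0$ we choose distinct elements of $\{000,011\}$, $\{000,101\}$ and $\{000,110\}$, which is possible in four ways. For $\beta=1$ the sets are $\{010,001\}$, $\{100,001\}$ and $\{100,010\}$, and there are two ways.
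\end{proof}

Suppose the ports carry states $\omega_{i,t}\in\{-1,1\}$, and put $u_i=(\omega_{i,0}-\omega_{i,1})/2$. Let $F_\beta(\omega)$ be the expected product, over the three leaves of $\Gamma(\beta)$, of the state of the port that the leaf reaches. By Lemma~\ref{lem:gadget},
\begin{equation}\label{eq:signal}
F_\beta(\omega)-F_{\beta+1}(\omega)=6\cdot\frac{2}{2048}\sum_{t\in\F^3}(-1)^{\beta+t_1+t_2+t_3}\prod_{i=1}^3\omega_{i,t_i}=\frac{3}{64}(-1)^\beta u_1u_2u_3.
\end{equation}

\subsection{The network of a system}
Put $D=330$. A \emph{system} $M$ is a list of $m$ \emph{rows}. Each row $e=(e_1,e_2,e_3)$ is a triple of \emph{variables} from $[r]$, not necessarily distinct, and each variable occurs between 1 and $D$ times in total. We view $M$ as the linear map $\F^r\to\F^m$ with $(Mz)_e=z_{e_1}+z_{e_2}+z_{e_3}$. The next definition uses positive integers $L,R$ and a rational $\eps\in(0,1)$, which we fix after Lemma~\ref{lem:decode}.

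\begin{definition}\label{def:network}
For a system $M$ and $b\in\F^m$, the weighted network $N(M,b)$ is built as follows.
\begin{enumerate}
\item For each row $e$, each $\mathbf j\in[L]^3$ and each $h\in\F$, take $R$ numbered copies of $\Gamma(b_e+h)$. These are the gadgets of $e$. Two gadgets whose indices differ only in $h$ are \emph{twins}.
\item For $(a,j)\in[r]\times[L]$, consider all pairs of a gadget and a direction $i$ with $(e_i,j_i)=(a,j)$. Choose a rooted binary tree that has these pairs as tips, with the corresponding pairs of twins as siblings. Take two copies of it, the \emph{rails} $(a,j,0)$ and $(a,j,1)$. Identify each tip of rail $(a,j,t)$ with the port $p_{i,t}$ of its gadget.
\item Give the top nodes of these two rails a common parent $c_{a,j}$. Give $c_{a,j}$ and a new leaf, its \emph{marker}, a common parent as well. Connect all these last nodes to the root by a binary tree.
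\item The edges leaving the nodes $c_{a,j}$ are \emph{long} and have length 1. All other edges have length $\eps$.
\end{enumerate}
The trees and the names of the leaves are chosen independently of $b$.
\end{definition}

This network has $34RL^3m$ reticulations and fewer leaves than that. We may \emph{pad} it, before assigning lengths, to any larger numbers of leaves and reticulations. To add a leaf, attach it to the root edge. To add a reticulation, subdivide the two edges leaving the highest split node and join the new nodes. All proofs below allow padding that does not depend on $b$.

Changing $b_e$ has the same effect as exchanging the leaf labels of all twins of $e$. Hence the networks $N(M,b)$ differ only in how their leaves are labelled.

\begin{lemma}\label{lem:swap}
For all $z\in\F^r$, the weighted networks $N(M,b)$ and $N(M,b+Mz)$ are isomorphic.
\end{lemma}
\begin{proof}
Exchange the rails $(a,j,0)$ and $(a,j,1)$ whenever $z_a=1$. Extend this map to the gadgets of each row $e$ by applying Lemma~\ref{lem:gadget} to $(z_{e_1},z_{e_2},z_{e_3})$.
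\end{proof}

\subsection{What gene trees reveal}
Put $K=2RL^3$ and $\eta=4^{-K}/2$. An \emph{$\eta$-noise} is a random vector whose entries are independent and equal to 1 with probability $\eta$.

\begin{lemma}\label{lem:simulate}
There is a randomized polynomial-time procedure that turns $M$ and a vector $y\in\F^m$ into an observation, with the following property. For all $b$ and $z$, if $y=b+Mz+\nu$ for an $\eta$-noise $\nu$, then the output is distributed as an observation from $N(M,b)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:swap} it suffices to treat $z=0$. Let the \emph{type} of a trace be $(\pi,t)$ if it is spread, and $\bot$ otherwise. By Lemma~\ref{lem:gadget}, the distribution of a trace given its type does not depend on $\beta$. Moreover, the probabilities of a type in $\Gamma(0)$ and $\Gamma(1)$ are within a factor 4. (The factor is 2 here; the slack is for Section~\ref{sec:ils}.)

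Let $Q_\beta$ be the joint distribution of the types of the $K$ gadgets of a row $e$ with $b_e=\beta$. Then $Q_{\beta+1}\le4^KQ_\beta$ pointwise. As $(1-\eta)/\eta\ge4^K$,
\[Q'_\beta=\frac{(1-\eta)Q_\beta-\eta Q_{\beta+1}}{1-2\eta}\]
is a probability distribution, and it satisfies $(1-\eta)Q'_\beta+\eta Q'_{\beta+1}=Q_\beta$.

The procedure draws the types for each row $e$ from $Q'_{y_e}$, independently, and then draws traces of these types. Averaged over $\nu$, the traces have the same joint distribution as in $N(M,b)$. The part of the network above the ports does not depend on $b$, so the procedure can continue the lineages to the root. Finally it generates a site on the resulting gene tree.
\end{proof}

The procedure uses biased coins. Fair coins imitate these up to an exponentially small error, which we ignore in Section~\ref{sec:lpn}, the only place where running time matters.

\subsection{What sites reveal}
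A random vector $\nu\in\F^m$ is \emph{$\delta$-sparse} if, for every $S\subseteq[m]$, it equals 1 throughout $S$ with probability at most $\delta^{|S|}$. Its entries need not be independent. For $\delta\le 1$, a union bound gives
\begin{equation}\label{eq:sparse}
\Pr[\nu\text{ has at least }t\text{ ones in }S]\le2^{|S|}\delta^t.
\end{equation}

\begin{lemma}\label{lem:decode}
For each $\delta\in(0,1)$ there are $L,R,\eps$ such that the following holds for every system $M$. There is a map $y$ from sites to $\F^m$ such that, for every $b$, a site $x$ from $N(M,b)$ satisfies
\[y(x)=b+M\sigma+\nu\]
for a random vector $\sigma$ and a $\delta$-sparse vector $\nu$.
\end{lemma}
\begin{proof}
For each gadget, multiply the states of its three leaves. Let $Z_{e,\mathbf j}$ be the average of these products over the gadgets with indices $(e,\mathbf j,0)$, minus the average over those with indices $(e,\mathbf j,1)$. Take the lexicographically first $\mathbf j$ with $|Z_{e,\mathbf j}|>3/128$, and let $(-1)^{y(x)_e}$ be the sign of $Z_{e,\mathbf j}$. If there is no such $\mathbf j$, put $y(x)_e=0$.

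Let $\omega_{a,j,t}$ be the state of the top node of rail $(a,j,t)$, and put $u_{a,j}=(\omega_{a,j,0}-\omega_{a,j,1})/2$. Let $j(a)$ be the first $j$ with $u_{a,j}\ne0$, and define $\sigma_a$ by $u_{a,j(a)}=(-1)^{\sigma_a}$. If there is no such $j$, put $\sigma_a=0$. Call a row $e$ \emph{good} if the following hold.
\begin{enumerate}
\item[(i)] No edge is refreshed in the gadgets of $e$ or in the rails of its variables.
\item[(ii)] For each variable $a$ of $e$ there is a $j$ such that both edges leaving $c_{a,j}$ are refreshed, to different states.
\item[(iii)] For all $\mathbf j$ and $h$, and for all 64 assignments $\omega$ of states to the six ports, the product of $\omega$ over the ports reached by the three leaves, averaged over the $R$ gadgets with indices $(e,\mathbf j,h)$, is within $1/100$ of $F_{b_e+h}(\omega)$.
\end{enumerate}

Suppose $e$ is good. By (i), each leaf of its gadgets has the state of the top node of the rail that it reaches. By (iii) and \eqref{eq:signal}, $Z_{e,\mathbf j}$ is then within $1/50<3/128$ of $\frac3{64}(-1)^{b_e}u_{e_1,j_1}u_{e_2,j_2}u_{e_3,j_3}$. By (ii), the decoder selects $\mathbf j=(j(e_1),j(e_2),j(e_3))$. Hence $y(x)_e=b_e+(M\sigma)_e$, so $\nu=y(x)+b+M\sigma$ vanishes on good rows.

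Condition (ii) fails with probability at most $3(0.81)^L$, since $(1-e^{-1})^2/2>0.19$. Condition (iii) fails with probability at most $128L^3\cdot10^4/R$, by Chebyshev's inequality. Condition (i) involves a number of edges that is bounded in terms of $L$ and $R$. Choosing $L$, then $R$, and then $\eps$, we can make each row good with probability at least $1-\delta^{3D}$.

Whether a row is good depends only on the random choices in its gadgets and on the rails and long edges of its variables. So these events are independent for rows that pairwise share no variable. Each row shares a variable with fewer than $3D$ others, so any set $S$ of rows contains at least $|S|/(3D)$ such rows. Therefore $\nu$ is $\delta$-sparse.
\end{proof}

From now on $\delta$ is an absolute constant, small enough for the proofs of Lemmas~\ref{lem:identify}, \ref{lem:far} and~\ref{lem:tame}. The conditions there do not involve $L$, $R$ or $\eps$. Thus $L$, $R$, $\eps$ and $\eta$ are absolute constants too.

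\section{Searching a tier takes exponential time}\label{sec:search}
\subsection{Choosing the system}
We need two properties that are familiar for random sparse systems. We include a proof of the precise form used here.

\begin{lemma}\label{lem:system}
There is a constant $\gamma>0$ such that, for every large multiple $m$ of $D$, there is a system $M$ with $m$ rows, $r=m/110$ variables and three distinct variables in each row, for which
\begin{enumerate}
\item $|Mz|\ge|z|/60$ for all $z\in\F^r$, and
\item every set of at most $\gamma m$ rows is linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
Cut each of $D$ independent uniform orderings of $[r]$ into consecutive triples, and use these $Dr/3=m$ triples as rows.

Fix $z$ with support $Z$ of size $s\ge1$. The partition given by one ordering can be generated by repeatedly taking an uncovered element of $Z$ and choosing its two partners uniformly from the other uncovered variables. Consider the first $\ell=\lceil s/6\rceil$ rounds. Before each of them fewer than $s/2$ variables are covered. So there are $u\ge r/2-1$ possible partners, of which $a<s$ lie in $Z$. For large $r$, the new triple meets $Z$ in an even number of elements with probability
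\[\frac{2a(u-a)}{u(u-1)}\le q:=\min(0.6,\,5s/r).\]
At least $0.9\ell$ of the rounds give an even triple with probability at most
\[\binom{\ell}{\lceil0.9\ell\rceil}q^{0.9\ell}\le(1.39\,q^{0.9})^\ell\le q^{\ell/5}\le q^{s/30}.\]
If $|Mz|<s/60$, this happens for all $D$ partitions. Hence the first property fails with probability at most
\[\sum_{s\ge1}\binom rs q^{11s}\le\sum_{s\ge1}\bigl(5e\cdot0.6^{10}\bigr)^s<\frac19.\]

If $s\geq 1$ rows sum to zero, their variables lie in a set of size $w=\lfloor3s/2\rfloor$. For $s\le\gamma m$ and small $\gamma$, the probability that such rows exist is at most
\[\binom ms\binom rw\Bigl(\frac wr\Bigr)^{3s}\le\Bigl(\frac{em}s\Bigr)^s\Bigl(\frac{3es}{2r}\Bigr)^{3s/2}=\bigl(C\sqrt{s/m}\bigr)^s\le10^{-s},\]
where $C$ is an absolute constant. So the second property also fails with probability at most $1/9$.
\end{proof}

For the rest of this section we fix such a system. We write $N_b$ for $N(M,b)$, possibly padded, and $P_b$ for its site distribution. We also put $\|v\|=\min_z|v+Mz|$. If $\|b+b'\|=0$, then $N_b$ and $N_{b'}$ are isomorphic by Lemma~\ref{lem:swap}.

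\subsection{A few sites suffice}
We first show that the remaining pairs are easy to tell apart statistically. The proof counts clusters of errors, as is done for sparse codes by \citet{kp} and \citet{gottesman}.

\begin{lemma}\label{lem:identify}
For all $b,b'$ we have $\sum_x\sqrt{P_b(x)P_{b'}(x)}\le2^{-\|b+b'\|}$.
\end{lemma}
\begin{proof}
Let $w$ be a vector of the form $b+b'+Mz$ with $|w|=\ell=\|b+b'\|$. We may assume $\ell\ge1$. We claim that every $\delta$-sparse $\nu$ satisfies
\begin{equation}\label{eq:peierls}
\Pr\bigl[\,\|\nu+w\|\le\|\nu\|\,\bigr]\le16^{-\ell}.
\end{equation}

Suppose the event occurs. Choose $z,z'$ with $|\nu+Mz|=\|\nu\|$ and $|\nu+w+Mz'|=\|\nu+w\|$. Call two rows adjacent if they share a variable. Let $U$ consist of the support of $w$ and all rows that contain a variable from the support of $z$ or $z'$. Let $S$ be the union of the components of $U$ that meet the support of $w$.

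For a variable in the support of $z$ or $z'$, either all of its rows lie in $S$ or none does. Let $z_S$ and $z'_S$ be the parts of $z$ and $z'$ on variables of the first kind. Then $Mz_S$ agrees with $Mz$ on $S$ and vanishes elsewhere, and likewise for $z'$. Let $\nu_S$ be the part of $\nu$ on $S$, and put $t=|\nu_S|$.

Comparing the optimal vector $z$ with $z_S+z'+z'_S$ shows that $\nu+Mz$ has at most as many ones outside $S$ as $\nu+Mz'$. Since $w$ vanishes outside $S$, our assumption gives the first inequality in
\[|\nu_S+w+Mz'_S|\le|\nu_S+Mz_S|\le t.\]
The second follows by comparing $z$ with $z+z_S$. Hence $|Mz_S|\le2t$ and $|w+Mz'_S|\le2t$. The minimality of $w$ gives $|w|\le2t$, and so $|Mz'_S|\le4t$. By Lemma~\ref{lem:system},
\[|S|\le|w|+D(|z_S|+|z'_S|)\le362Dt.\]

There are at most $2^{3Ds}$ possibilities for a set $S$ of size $s$. Indeed, we can explore $S$ from the support of $w$, recording for each of its rows which neighbours are in $S$. By \eqref{eq:sparse}, the probability in \eqref{eq:peierls} is at most $\sum_{s\ge\ell}(2^{3D+1}\delta^{1/(362D)})^s$. This is at most $16^{-\ell}$ for small $\delta$, which proves the claim.

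Now let $A=\{x:\|y(x)+b\|<\|y(x)+b'\|\}$, with $y$ as in Lemma~\ref{lem:decode}. By \eqref{eq:peierls}, both $1-P_b(A)$ and $P_{b'}(A)$ are at most $16^{-\ell}$. The Cauchy--Schwarz inequality, applied on $A$ and on its complement, bounds the sum in the lemma by $2\cdot4^{-\ell}\le2^{-\ell}$.
\end{proof}

\subsection{No network is close to many candidates}
\begin{lemma}\label{lem:distance}
For all $b,b'$ we have $\|b+b'\|\le D\,\Delta(N_b,N_{b'})$.
\end{lemma}
\begin{proof}
Name the nodes so that $\Delta=\Delta(N_b,N_{b'})$ is attained. For each row $e$, fix one gadget with indices $(e,(1,1,1),0)$. Let $B_e$ consist of the edges of $N_b$ that lie in this gadget or in the six rails $(e_i,1,t)$, or that leave a node $c_{e_i,1}$ or its parent. Call $e$ \emph{intact} if all edges of $B_e$ belong to $N_{b'}$. Each edge lies in at most $D$ sets $B_e$, so at most $D\Delta$ rows are not intact.

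Put $z_a=1$ if the top node of rail $(a,1,0)$ in $N_b$ is the top node of rail $(a,1,1)$ in $N_{b'}$, and $z_a=0$ otherwise. Let $e$ be intact and let $a$ be one of its variables. The marker of $c_{a,1}$ has the same parent in both networks. It therefore has the same sibling, and this sibling has the same two children. So the top node of rail $(a,1,t)$ in $N_b$ is the top node of rail $(a,1,t+z_a)$ in $N_{b'}$.

Take a node $v_\tau$ of the fixed gadget in $N_b$. It has a path of four edges to the leaf $x_1$, and this path is also in $N_{b'}$. So in $N_{b'}$ it is a node $v_{\tau'}$ of the corresponding gadget, with $\tau'\in V_{b'_e}$. The paths from the tops of the rails to $v_\tau$ are in $N_{b'}$ as well. As the variables of $e$ are distinct, this forces $\tau'_i=\tau_i+z_{e_i}$ for each $i$. Summing over $i$ gives $b'_e=b_e+(Mz)_e$ for every intact row.
\end{proof}

\begin{lemma}\label{lem:far}
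Let $N'$ be any network on the leaf set of the $N_b$, and let $P'$ be any distribution on sites. If $m$ is large and $b$ is uniform, then with probability at least $1-2^{-m/3}$,
\[\Delta(N',N_b)>\frac m{200D}\qquad\text{and}\qquad\KL(P_b\,\|\,P')>\frac m3.\]
\end{lemma}
\begin{proof}
The number of vectors $v$ with $\|v\|\le m/100$ is at most $2^r\sum_{i\le m/100}\binom mi\le2^{m/10}$. If the first inequality fails for both $b$ and $b'$, then $\|b+b'\|\le m/100$ by Lemma~\ref{lem:distance}. So it fails with probability at most $2^{-0.9m}$.

Let $A_b=\{x:\|y(x)+b\|\le m/100\}$. A $\delta$-sparse vector has expected weight at most $\delta m$, so $P_b(A_b)\ge1-100\delta\ge0.9$. A fixed site lies in $A_b$ with probability at most $2^{-0.9m}$. By Markov's inequality, $P'(A_b)\le2^{-m/2}$ except with probability $2^{-0.4m}$. In that case, the data processing inequality for the event $A_b$ gives
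\[\KL(P_b\,\|\,P')\ge P_b(A_b)\log\frac1{P'(A_b)}-1\ge0.45m-1>\frac m3.\qedhere\]
\end{proof}

\subsection{Scores give no direction}
The networks $N_b$ are far apart, and so are their site distributions. Yet any one score takes almost the same value on almost all of them. We prove this by Fourier analysis, the usual tool for statistical query bounds \citep{bfjkmr}. Write $\phi(b)$ for the expectation of a score $\phi$ under $N_b$, and $\phi^*$ for the average of $\phi(b)$ over all $b$. Put
\[\xi=(1-2\eta)^{\gamma m}.\]

\begin{lemma}\label{lem:flat}
For every score $\phi$ and uniform $b$, we have $\E\,(\phi(b)-\phi^*)^2\le\xi^2$.
\end{lemma}
\begin{proof}
Let $f(y)\in[-1,1]$ be the expected score of the output of the procedure of Lemma~\ref{lem:simulate} on input $y$. Write $f=\sum_{S\subseteq[m]}\hat f(S)\chi_S$, where $\chi_S(y)=(-1)^{\sum_{e\in S}y_e}$. For an $\eta$-noise $\nu$,
\[\phi(b)=\E f(b+\nu)=\sum_S(1-2\eta)^{|S|}\hat f(S)\chi_S(b).\]
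By Lemma~\ref{lem:swap}, $\phi(b+Mz)=\phi(b)$ for all $z$. So the coefficient of $\chi_S$ vanishes unless the rows in $S$ sum to zero. By Lemma~\ref{lem:system}, this requires $S=\emptyset$ or $|S|>\gamma m$. Parseval's identity now bounds the variance of $\phi(b)$ by $\xi^2\sum_S\hat f(S)^2\le\xi^2$.
\end{proof}

We can now prove the first main result. The \emph{subnetwork} on a set of leaves is the weighted graph formed by all paths from the root to these leaves.

\begin{theorem}\label{thm:search}
There are constants $c,\eps>0$ such that the following holds whenever $\mu=\min(n,k)$ is large. There is a set $\mathcal F$ of weighted networks in tier $k$ on the same $n$ leaves, with edge lengths in $\{\eps,1\}$ and inheritance probabilities $1/2$, that has these properties.
\begin{enumerate}
\item Given $\lceil2\log\mu\rceil$ sites from any $N\in\mathcal F$, the network $N$ is the unique member of $\mathcal F$ of maximum likelihood with probability at least $1-2/\mu$.
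\item The members of $\mathcal F$ differ only in their leaf labelling, and they have isomorphic subnetworks on every set of at most $c\mu$ leaves.
\item Let the true network $N$ be uniform in $\mathcal F$, and let the data be infinite. Consider any search with $T\le2^{c\mu}$ steps and sensitivity $\kappa\le2^{c\mu}$. Except with probability $2^{-c\mu}$, every network that it visits is more than $c\mu$ moves from $N$ and has likelihood gap greater than $c\mu$.
\end{enumerate}
With $s$ observations in place of infinite data, the exceptional probability in the third part is at most $2^{-c\mu}+T\kappa/\sqrt s$.
\end{theorem}
\begin{proof}
Let $m$ be the largest multiple of $D$ with $34RL^3m\le\mu$, so $m=\Theta(\mu)$. Pad the networks $N_b$ to $n$ leaves and $k$ reticulations, and let $\mathcal F$ consist of these networks up to isomorphism. By Lemmas~\ref{lem:swap} and~\ref{lem:distance}, its members correspond to the cosets of the image of $M$. So a uniform $b$ gives a uniform member.

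Given $s$ sites from $N_b$, apply Markov's inequality to the square root of the likelihood ratio. By Lemma~\ref{lem:identify}, $N_{b'}$ has at least the likelihood of $N_b$ with probability at most $2^{-s\|b+b'\|}$. At most $m^\ell$ members have $\|b+b'\|=\ell$. For $s\ge2\log\mu$ we have $\sum_{\ell\ge1}(m2^{-s})^\ell\le2/\mu$, which proves the first part.

The claim about labellings was noted after Definition~\ref{def:network}. A set of at most $\gamma m$ leaves meets the gadgets of at most $\gamma m$ rows. These rows are independent, so for any $b,b'$ some $b+Mz$ agrees with $b'$ on them. Lemma~\ref{lem:swap} then gives the second part.

For the third part, consider the \emph{blind run} of the search, in which each answer is drawn from $A_{\phi^*}$ instead of $A_{\bar\phi}$. This run is independent of $b$ and of the data. By Lemma~\ref{lem:far} and Observation~\ref{obs:moves}, except with probability $T2^{-m/3}$ it only visits networks that are more than $m/(1400D)$ moves from $N_b$ and have likelihood gap greater than $m/3$.

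Couple the real run to the blind run. As long as they agree, they choose the same score $\phi$, and their answers can be made to differ with probability at most $\kappa|\bar\phi-\phi^*|$. A score of the blind run is independent of $b$ and of the data. So Lemma~\ref{lem:flat} gives
\[\E|\bar\phi-\phi^*|\le\E|\bar\phi-\phi(b)|+\E|\phi(b)-\phi^*|\le s^{-1/2}+\xi.\]
The exceptional probability is therefore at most $T2^{-m/3}+T\kappa\xi+T\kappa/\sqrt s$. As $\xi=2^{-\Omega(\mu)}$, the first two terms sum to at most $2^{-c\mu}$ when $c$ is small enough.
\end{proof}

For $k\ge n$ the exponent is optimal up to a constant factor. Indeed, $2^n$ evaluations with error $4^{-n}$ determine the site distribution of any network up to total variation distance $2^{-n}$.

The same lemmas describe the likelihood landscape itself. Let $\Omega$ be a finite set of weighted networks that contains $\mathcal F$ and has all edge lengths at least $\eps$. Suppose each member of $\Omega$ has at most $n^C$ neighbours, for a constant $C$. An example is tier $n$ with lengths in $\{\eps,1\}$ and inheritance probabilities $1/2$, where a neighbour arises from a head or tail move with any choice of lengths for the new edges.

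\begin{corollary}
Let $k=n$ be large. There are a constant $c'>0$, depending only on $C$, and a network $N_0\in\Omega$ such that the following holds for all but a fraction $2^{-c'n}$ of the true networks in $\mathcal F$. The likelihood gap of $N_0$ exceeds $cn$, but no network within $c'n/\log n$ steps of $N_0$ in $\Omega$ improves on it by more than $2^{-c'n}$.
\end{corollary}
\begin{proof}
Let $N_0$ maximize the expected log-likelihood averaged over $b$. At most $2^{Cc'n+1}$ networks lie within the given distance. By Lemma~\ref{lem:flat} and Markov's inequality, the expected log-likelihood of each differs from its average by more than $2^{-c'n-1}$ with probability $O(n\xi2^{c'n})$. For small $c'$, a union bound and Lemma~\ref{lem:far} give the claim.
\end{proof}

\section{Hardness of choosing between two networks}\label{sec:lpn}
We now turn to algorithms that may use the data in any way. Here we need a complexity assumption, and we use the hardness of \emph{learning parity with noise} (LPN) at a constant noise rate.

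\begin{definition}
The \emph{LPN assumption} states the following for every constant $\eta\in(0,1/2)$. Let $A\in\F^{10d\times d}$, $\sigma\in\F^d$ and $u\in\F^{10d}$ be uniform, and let $\nu$ be an $\eta$-noise. Then no randomized polynomial-time algorithm distinguishes $(A,A\sigma+\nu)$ from $(A,u)$ with more than \emph{negligible} advantage, that is, $d^{-\omega(1)}$.
\end{definition}

This follows from the hardness of recovering $\sigma$ from polynomially many noisy equations \citep{bfkl,ks}. We need it only for the constant $\eta$ of Lemma~\ref{lem:simulate}.

The matrix $A$ is dense, so we must break its rows into short equations, and these must survive a constant rate of errors. For this we replace variables by expanders, following \citet{py}. There is a constant $\zeta\in(0,1]$ such that, for each $d$, one can construct in polynomial time a graph $H$ on $[d^2]$ with maximum degree at most 8, in which at least $\zeta|Z|$ edges leave every set $Z$ of at most half the vertices \citep[Section~8]{hlw}.

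Given $A$, introduce \emph{wires} $\alpha_{i,j}$ and $\alpha'_{i,j}$ for $i\in[10d]$ and $j\in[d]$. The \emph{relations} are the linear forms
\[\alpha_{i,j}+\alpha_{i-1,j}\quad(i\ge2)\qquad\text{and}\qquad\alpha'_{i,j}+\alpha'_{i,j-1}+A_{ij}\alpha_{i,j},\]
where the term $\alpha'_{i,0}$ is omitted. The assignments that make all relations vanish correspond to the vectors $\sigma\in\F^d$. They have $\alpha_{i,j}=\sigma_j$ and $\alpha'_{i,d}=(A\sigma)_i$.

Replace each wire $\alpha$ by a \emph{cloud} of variables $\alpha^p$, one for each position $p\in[d^2]$. We use three kinds of \emph{checks}:
\begin{itemize}
\item an \emph{edge check} $\alpha^p+\alpha^q$ for each wire $\alpha$ and each edge $pq$ of $H$;
\item a \emph{relation check} for each relation and each $p$, obtained by replacing every wire $\alpha$ by $\alpha^p$;
\item an \emph{output check} for each $i$, consisting of the single \emph{output variable} $(\alpha'_{i,d})^1$.
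\end{itemize}
A check with three variables becomes one row. A check with one variable $a$ becomes the row $(a,a,a)$. A check $a+a'$ becomes the rows $(a,a',o)$ and $(o,o,o)$, where $o$ is a new variable. In each case the check is the sum of its rows. No variable occurs more than 20 times, so the rows form a system $M_A$. For $w\in\F^{10d}$, let $b(w)$ equal $w$ on the rows of the output checks and 0 elsewhere.

\begin{lemma}\label{lem:tame}
Suppose $|w+A\sigma|>2d$ for all $\sigma$. Then the site distributions of $N(M_A,0)$ and $N(M_A,b(w))$ have total variation distance $1-O(2^{-d})$.
\end{lemma}
\begin{proof}
Given a vector $\nu$ indexed by the rows, call a check \emph{noisy} if $\nu$ sums to 1 over its rows. If $\nu$ is $\delta$-sparse, then the indicator vector of the noisy checks is $2\delta$-sparse. View each cloud as a copy of $H$, and call $\nu$ \emph{tame} if the following hold.
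\begin{enumerate}
\item[(a)] At most $d/2$ output checks are noisy.
\item[(b)] Each wire has at most $\zeta d^2/20$ noisy edge checks, and each relation has at most $d^2/20$ noisy relation checks.
\item[(c)] If $Z$ is a set of at least $d$ cloud variables and every component of $Z$ contains an output variable, then fewer than $\zeta|Z|/2$ edge checks that involve $Z$ are noisy.
\end{enumerate}
By \eqref{eq:sparse}, a $\delta$-sparse vector violates (a) with probability at most $2^{10d}(2\delta)^{d/2}$, and (b) with probability at most $40d^2\,2^{4d^2}(2\delta)^{\zeta d^2/20}$. A set $Z$ of size $s$ in (c) can be explored from its output variables, so there are at most $2^{10d+8s}$ such sets. Each is involved in at most $8s$ edge checks. Hence (c) fails with probability at most $\sum_{s\ge d}2^{26s}(2\delta)^{\zeta s/2}$. For small $\delta$, all three bounds are $O(2^{-d})$.

By Lemma~\ref{lem:decode}, it remains to show that $\nu+\nu'+b(w)=M_Az$ is impossible for tame $\nu,\nu'$. Suppose that it holds. In each cloud, $z$ differs across at most $\zeta d^2/10$ edges, by (b). By expansion, $z$ is constant on the cloud apart from at most $d^2/10$ \emph{deviating} variables. Give each wire its majority value.

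For each relation, at most $d^2/10+3d^2/10$ positions have a check that is noisy for $\nu$ or $\nu'$, or have a deviating variable. Any other position shows that the majority values make the relation vanish. So the wires $\alpha'_{i,d}$ have the values $(A\sigma)_i$ for some $\sigma$. As $|w+A\sigma|>2d$, condition (a) shows that more than $d$ output variables deviate.

Let $Z$ be the union of the components of the set of deviating variables that contain an output variable. Then $|Z|>d$, and at least $\zeta|Z|$ edges leave $Z$. Each of them ends in a variable that does not deviate, so its check is noisy for $\nu$ or for $\nu'$. This contradicts (c).
\end{proof}

\begin{theorem}\label{thm:lpn}
Suppose the LPN assumption holds. In time polynomial in $d$ one can sample two weighted networks $N_0,N_1$ that differ only in their leaf labelling, with edge lengths in $\{\eps,1\}$ and inheritance probabilities $1/2$, such that the following hold.
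\begin{enumerate}
\item With probability at least $1-2^{-d}$, their site distributions have total variation distance $1-O(2^{-d})$.
\item Let $\beta\in\{0,1\}$ be uniform. A randomized polynomial-time algorithm that is given $N_0$, $N_1$ and polynomially many observations from $N_\beta$ finds $\beta$ with probability at most $1/2+d^{-\omega(1)}$.
\end{enumerate}
In particular, no such algorithm reconstructs the topology of $N_\beta$ with probability $2/3$.
\end{theorem}
\begin{proof}
Choose $A$ and $w$ uniformly, and put $N_\beta=N(M_A,b(\beta w))$. The hypothesis of Lemma~\ref{lem:tame} fails with probability at most $2^{d-10d}\sum_{i\le2d}\binom{10d}i\le2^{-d}$. This proves the first part.

Given $u\in\F^{10d}$, form a vector $y$ that equals $\beta w+u$ on the output rows and is a fresh $\eta$-noise on the other rows. Apply the procedure of Lemma~\ref{lem:simulate} to $y$.

Suppose $u=A\sigma+\nu$ for an $\eta$-noise $\nu$. Let $z$ give every cloud variable the value of its wire under $\sigma$, and every variable $o$ the value 0. Then $M_Az=b(A\sigma)$, so $y$ is $b(\beta w)+M_Az$ plus an $\eta$-noise. The output is therefore an observation from $N_\beta$. Independent vectors $u_1,\dots,u_s$ of this form give independent observations.

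If the $u_i$ are uniform instead, then the vectors $\beta w+u_i$ are independent of $(A,w,\beta)$, and the algorithm finds $\beta$ with probability at most $1/2$. Now replace the $u_i$ by uniform vectors one at a time. Given $A$ and one vector $u_i$, everything else in the experiment can be sampled in polynomial time. Placing an LPN challenge at a uniformly chosen index thus turns an advantage in finding $\beta$ into an advantage against LPN that is at least $1/s$ times as large. This proves the second part.

Finally, an isomorphism between the topologies of $N_0$ and $N_1$ would fix the markers, and so preserve the long edges. Hence the topologies differ whenever the site distributions do. Isomorphism of labelled graphs of bounded degree can be tested in polynomial time \citep{luks}, so the topology of $N_\beta$ reveals $\beta$.
\end{proof}

\section{Other models and classes}\label{sec:extensions}
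\subsection{Incomplete lineage sorting}\label{sec:ils}
In the network multispecies coalescent \citep{yu}, lineages that meet do not merge at once. Each pair of lineages in an edge merges at rate $\lambda$ per unit of length, and lineages choose their parents at a reticulation independently. Lineages that reach the root continue until they have merged. A site is generated on the resulting gene tree as before. For Theorem~\ref{thm:lpn} we take $\lambda$ rational and give lengths in gene trees to polynomially many digits.

\begin{theorem}
The constants can be chosen, together with a constant $\lambda_0$, so that Theorems~\ref{thm:search} and~\ref{thm:lpn} hold under the network multispecies coalescent for every fixed $\lambda\ge\lambda_0$.
\end{theorem}
\begin{proof}
Besides invariance under isomorphisms, the proofs use the model only through Lemmas~\ref{lem:simulate} and~\ref{lem:decode}.

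For Lemma~\ref{lem:simulate}, let the trace be the genealogy of the three lineages up to the ports. The symmetry argument for traces that are not spread is unchanged. A spread trace consists of three lineages that have not merged, so it is still determined by $(\pi,t)$. There are eight choices of nodes $v_\tau$ compatible with $t$, and each contributes at most $1/2048$ to its probability. At least two choices have distinct nodes, and these contribute exactly $1/2048$. So the probabilities of a type in $\Gamma(0)$ and $\Gamma(1)$ are within a factor 4, as required.

For Lemma~\ref{lem:decode}, number the lineages that enter an edge or a reticulation $1,2,\dots$ in a fixed order. Within an edge, a merged lineage keeps the smaller number. Generate the following independently and in advance: a selection for each reticulation and number; a Poisson process of rate $\lambda$ for each edge and pair of numbers; and a Poisson process of refreshes of rate 1, marked with uniform states, for each edge and number. On gadgets, rails and long edges we need only numbers up to $6DRL^2$.

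Call a segment of such an edge \emph{quiet} if it contains no refresh, and contains a point of every pair process. All lineages that enter a quiet segment leave it as one, and their state does not change. We adapt the definition of a good row. In (i), the edges concerned and the lowest segments of length $\eps$ of the long edges above them must be quiet. In (ii), we use the lowest refresh for number 1 on each long edge. In (iii), we use the selections for number 1.

Let $\omega_{a,j,t}$ be the state of lineage 1 at the top of the lowest segment of the corresponding long edge. If that edge carries no lineage, use the mark of its lowest refresh for number 1, or $+1$ if there is none. In a good row, at most one lineage arrives at each reticulation, so the row is decoded as before. The independence of disjoint rows is also unchanged. Choosing $L$, $R$, $\eps$ and $\lambda_0$ in this order makes each row good with probability at least $1-\delta^{3D}$.
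\end{proof}

\subsection{Orchard networks}
Our gadgets rely on symmetry. One might hope to avoid them by working with orchard networks, which are trees with added horizontal edges \citep{orchard} and have no nontrivial automorphisms \citep{mh}. This does not help.

We use two facts about this class \citep{cherry}. First, it contains all tree-child networks, in which every non-leaf node has a child that is not a reticulation. Second, it is closed under subdividing two pendant edges and joining the new nodes by an edge.

\begin{corollary}
Theorem~\ref{thm:lpn} holds for orchard networks with edge lengths in $[\eps/2,1]$, apart from the statement about labellings. Moreover, for infinitely many $n$ there are sets of such networks, with $n$ leaves and $O(n^2)$ reticulations, among which $O(\log n)$ sites identify the true one, but on which a search with infinite data and with at most $2^{c'n}$ steps and sensitivity $2^{c'n}$ reaches likelihood gap $c'n$ with probability at most $2^{-c'n}$. Here $c'>0$ is a constant and the true network is uniform in the set.
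\end{corollary}
\begin{proof}
Let $N$ have $E$ edges. Subdivide every edge in the middle and attach a new leaf there. Give the old root a new leaf $o$ as a child, and a new root as its parent. The result is tree-child. Now take each of the $E$ new leaves $g$ in turn, and repeat the following $t$ times: subdivide the pendant edges of $o$ and $g$, and add an edge from the first new node to the second. This gives an orchard network $N^+$. All edges other than the halves of old edges get length $\eps$.

The site distribution on the old leaves is unchanged. Except with probability $E2^{-t}$, the lineage of every $g$ crosses to the path above $o$. In that case the gene tree of $N^+$ consists of the gene tree of $N$ and an independent tree on the new leaves, whose distribution depends only on $E$ and $t$. So an observation from $N^+$ can be generated from one from $N$, without knowing $N$, up to total variation distance $E2^{-t}$. Taking $t=d$ proves the first statement.

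For the second, apply the construction with $t=\mu$ to the members of $\mathcal F$ with $\mu$ leaves and $\mu$ reticulations, so that $E=O(\mu)$. The old leaves still identify the network. Lemma~\ref{lem:flat} holds with $\xi+4E2^{-\mu}$ in place of $\xi$. The likelihood gap of a candidate is at least that of its marginal on the old leaves, to which Lemma~\ref{lem:far} applies. The coupling in the proof of Theorem~\ref{thm:search} now gives the claim.
\end{proof}

\section{Discussion}\label{sec:discussion}
Connectivity, a small diameter and small neighbourhoods are the usual reasons for recommending a rearrangement move. We have shown that they cannot guarantee a successful search, and that no other property of a move can do so for general networks. In our examples the true network is $O(n+k)$ head moves from any start in its tier, and a short alignment separates it from all rivals in $\mathcal F$. Still, the scores that a search evaluates carry almost no information about where to go. Methods based on quartets or other small subnetworks fare no better, because these are the same throughout $\mathcal F$.

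The results have several limits. The constants are very poor, so the theorems say nothing quantitative about data sets of present sizes. Theorem~\ref{thm:search} concerns abundant data and bounded sensitivity. It does not cover exact comparisons of exponentially close scores, or posterior sampling on a finite alignment, where $\kappa$ grows with $s$. Theorem~\ref{thm:lpn} does cover such methods when they run in polynomial time on finite data, but it is conditional. For parsimony, we have shown that the search does not lead to the true network; we do not claim that this network is the most parsimonious one.

Our construction also needs the two rails of a variable to have equal weights. A random perturbation of all lengths and inheritance probabilities breaks this symmetry, and we do not know whether a polynomial-time method then exists for every topology. A second open case is that of tree-child networks with edge lengths in a fixed interval, inferred from sites. There, every node has a path to a leaf that enters no reticulation, which seems to prevent rails from being hidden. In both settings it remains to be seen whether a search with head or tail moves can be proved to work.

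\end{document}
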